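# Degrees of Lipschitz maps to non-geometric 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Sun and Wang determined the exponent with which the degree of an $L$-Lipschitz self-map of a non-geometric 3-manifold can grow. We determine the optimal exponent for maps from arbitrary domains, for every closed oriented 3-dimensional target. A regime appears that self-maps do not detect. For targets such as $T^3\#T^3$, the degree is $o(L^2)$ for every domain, yet for a suitable domain it is quadratic up to a logarithmic factor. We also extend the theorem of Lin, Sun and Wang to all dimensions.

## 1. Introduction

Throughout, $M$ and $N$ are closed, connected, oriented Riemannian manifolds of the same dimension $n\ge3$. Put
$$P_{M,N}(L)=\max\{|\deg f| : f\colon M\to N,\ \operatorname{Lip}f\le L\},$$
$$\alpha(M,N)=\inf\{\alpha\ge0: P_{M,N}(L)=O(L^\alpha)\}.$$
The *flexible exponent* of $N$ is $\alpha(N)=\alpha(N,N)$. We say that $M$ *dominates* $N$ if some map $M\to N$ has nonzero degree. Asymptotic notation refers to $L\to\infty$, with constants depending on $M$ and $N$.

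### Known results

- Berdnikov, Guth and Manin [BGM] studied $P_{N,N}$ for simply connected $N$. They found logarithmic corrections to power growth in dimensions $n\ge4$.
- Duan, Lin, Wang, Wang and Wei [DLWWW] computed $\alpha(N)$ for geometric 3-manifolds. It is $3$ for $S^3$, $\mathbb E^3$ and $S^2\times\mathbb R$; $8/3$ for Nil; $2$ for Sol; $1$ for $\mathbb H^2\times\mathbb R$; and $0$ otherwise.
- Lin, Sun and Wang [LSW] proved that a non-geometric 3-manifold has $\alpha(N)=2$ if it has no aspherical prime factor, and $\alpha(N)=0$ otherwise. In the first case their proof gives $P_{N,N}(L)\asymp L^2$.
- For arbitrary domains in dimension 3 there is a qualitative theorem, completed by Derbez, Sun and Wang [DSW]. The function $P_{M,N}$ is bounded for every $M$ if and only if some prime factor of $N$ is non-geometric, hyperbolic, or modelled on $\widetilde{SL_2}$.

### New results

Write $\log^{(\nu)}$ for the $\nu$-fold iterated logarithm.

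**Theorem A.** *Let $N$ be a non-geometric 3-manifold.*

1. *If $N$ has no aspherical prime factor, then $P_{M,N}(L)\asymp L^2$ for every $M$ that dominates $N$.*
2. *Suppose $N$ has aspherical prime factors, and each of them is flat, Nil or Sol. Then*
$$P_{M,N}(L)=o(L^2)\ \text{ for every }M,\qquad P_{M,N}(L)\gtrsim \frac{L^2}{(\log L)^2}\ \text{ for some }M.$$
*If there is no Sol factor, the denominator can be replaced by $\log L$. If all aspherical factors are flat, it can be replaced by $\log^{(\nu)}L$ for any $\nu$, with $M$ depending on $\nu$.*
3. *Suppose each aspherical prime factor is flat, Nil, Sol or $\mathbb H^2\times\mathbb R$, and the last type occurs. Then $P_{M,N}(L)=O(L)$ for every $M$, and $P_{M,N}(L)\asymp L$ for some $M$.*

In all remaining cases $P_{M,N}$ is bounded, by [DSW]. The manifolds in (2) and (3) all have $\alpha(N)=0$. Our domains for them are connected sums of a finite cover of $N$ with copies of $S^2\times S^1$.

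**Corollary B.** *Let $N$ be a 3-manifold with prime factors $N_1,\dots,N_s$. Then*
$$\max_M\alpha(M,N)=\begin{cases}\alpha(N)&\text{if $N$ is geometric,}\\ \min\{2,\alpha(N_1),\dots,\alpha(N_s)\}&\text{otherwise.}\end{cases}$$

**Theorem C.** *Let $n\ge3$, and suppose that $G=\pi_1N$ has infinitely many ends.*

1. *$P_{M,N}(L)=O(L^{n-1})$ for every $M$.*
2. *If $G$ is linear over $\mathbb C$ and not virtually free, then $P_{M,N}(L)=o(L^{n-1})$ for every $M$.*
3. *If $G$ is virtually free and $\pi_i(N)\otimes\mathbb Q=0$ for $2\le i\le n-2$, then $P_{M,N}(L)\asymp L^{n-1}$ for every $M$ that dominates $N$. In particular $\alpha(N)=n-1$.*

The equality $\alpha(N)=2$ of [LSW] is the case $n=3$, $M=N$ of Theorem C(3), and we do not assume it. Part C(1) is the standard isoperimetric argument (compare [Gr, §2.E] and [MP]). The main new content is A(2), A(3), C(2) and C(3). We do not determine the exact order of $P_{M,N}$ for an individual $M$ in case A(2).

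Sections 2 and 3 prove the upper bounds, and Sections 4–6 construct the maps. The constructions draw on three earlier ideas: packing parallel copies of a map [LSW], working one scale at a time [BGM], and enlarging the domain by a connected sum [DSW].

## 2. First upper bounds

For upper bounds we may assume that $L\ge1$ and, at the cost of doubling $L$, that maps are smooth.

### Finite covers

Let $N'\to N$ be a finite cover. A map $M\to N$ lifts to a map $M'\to N'$ with the same Lipschitz bound and comparable degree, where $M'$ is one of finitely many covers of $M$. So an upper bound valid for all domains passes from $N'$ to $N$. By composition, such a bound also passes to $N$ from any manifold that $N$ dominates.

We will use the following covers. Let $N=N_1\#\cdots\#N_s$ with $s\ge2$, and let $N_i'\to N_i$ be connected covers of finite degrees $d_i\ge2$. Take $d_1\cdots d_s/d_i$ copies of each $N_i'$, glue them along the lifts of the connecting spheres, and choose a component. Every vertex of the gluing graph has valence at least two, so the graph contains a cycle. Hence:

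**(2.1)** *$N$ has a finite cover that is a connected sum of copies of the $N_i'$ and of $S^{n-1}\times S^1$, each occurring at least once.*

The same construction applies to free products of groups.

### A discrete description of the degree

Fix a finite generating set of $G=\pi_1N$. The Cayley graph has directed edges $(x,s)$ from $x$ to $xs$. For a function $\tau$ on $G$, put $\delta\tau(x,s)=\tau(xs)-\tau(x)$. The group acts on functions and 1-cochains by left translation, so $(ga)(x,s)=a(g^{-1}x,s)$.

**Lemma 2.1.** *There are $k$ and $C$, independent of $f$ and $L$, with the following property. Each $L$-Lipschitz map $f\colon M\to N$ determines elements $g_1,\dots,g_k\in G$, a finitely supported function $\tau$, and finitely supported 1-cochains $a_1,\dots,a_k$ such that*
$$\delta\tau=\sum_{l=1}^k(g_la_l-a_l),\tag{2.2}$$
*$\sum_x\tau(x)=\deg f$, and $\|a_l\|_1\le CL^{n-1}$. Moreover, the sum of $a_l$ around any closed edge path labelled by a word $w$ has absolute value at most $C_wL^{n-2}$.*

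*Proof.* Choose a compactly supported $n$-form $\omega$ of integral one on $\tilde N$, and let $\omega_x$ be its translate by $x\in G$. Choose compactly supported forms $\eta_{x,s}$, equivariant in $x$, with $d\eta_{x,s}=\omega_{xs}-\omega_x$.

Triangulate $M$ and lift each oriented $n$-simplex once to $\tilde M$. The sum $D$ of the lifts satisfies $\partial D=\sum_l(\gamma_l\Delta_l-\Delta_l)$ for some $(n-1)$-simplices $\Delta_l$ and $\gamma_l\in\pi_1M$. Set
$$g_l=f_*\gamma_l,\qquad \tau(x)=\int_D\tilde f^*\omega_x,\qquad a_l(x,s)=\int_{\Delta_l}\tilde f^*\eta_{x,s}.$$
Stokes' theorem gives (2.2). The form $\sum_x\omega_x$ descends to a form of integral one on $N$, so $\sum\tau=\deg f$. The function $\sum|\eta_{x,s}|$ is bounded, which gives the norm estimate.

The signed sum of the forms $\eta$ around a closed path is closed and compactly supported. Since $H_c^{n-1}(\tilde N)=H_1(\tilde N)=0$, it has a compactly supported primitive, which up to translation depends only on $w$. Integrating the pullback of this primitive over $\partial\Delta_l$ gives the last estimate. ∎

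A group with infinitely many ends is nonamenable. For such a group, therefore,
$$|\deg f|\le\|\tau\|_1\le C'\|\delta\tau\|_1=O(L^{n-1}).\tag{2.3}$$
This proves Theorem C(1).

**Lemma 2.2.** *If a 3-manifold $N$ has a prime factor modelled on $\mathbb H^2\times\mathbb R$, then $P_{M,N}(L)=O(L)$ for every $M$.*

*Proof.* By the reductions above we may take $N=\Sigma\times S^1$, with $\Sigma$ hyperbolic. Let $\omega$ and $\theta$ be the orientation classes of the factors, so that $\deg f=\langle f^*\omega\smile f^*\theta,[M]\rangle$. Evaluating on fixed loops shows that $f^*\theta=O(L)$ in $H^1(M;\mathbb R)$. The class $f^*\omega$ is bounded independently of $f$. Indeed, $H_2(M;\mathbb R)$ is spanned by finitely many surfaces, and maps from a fixed surface to $\Sigma$ have bounded degree by Kneser's inequality. ∎

## 3. Strict inequality

**Proposition 3.1.** *Suppose $\pi_1N=G=A*B*\langle t\rangle$, where $\langle t\rangle\cong\mathbb Z$ and $A$ is one-ended and linear over $\mathbb C$. Then $P_{M,N}(L)=o(L^{n-1})$ for every $M$.*

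The splitting off of $\langle t\rangle$ forces the degree to be carried by boundedly many values of $\tau$. The one-ended factor forces these values to cancel. The difficulty is that the elements $g_l$ vary with $f$ and may be long.

**Lemma 3.2.** *For $G$ as above and positive integers $k,q,R$, there is $Q$ with the following property. Let $g_1,\dots,g_k\in G$ be arbitrary, and let $\tau,a_l$ be finitely supported and satisfy (2.2). For each $F\subset G$ of size $q$ there is $\chi\colon G\to[0,1]$, equal to $1$ on $F$ and supported on at most $Q$ points, such that*
$$\Big|\sum_x\tau(x)-\langle\tau,\chi\rangle\Big|\le\frac{16}{R}\sum_l\|a_l\|_1.$$

*Proof.* Put $H=A*B$. Generate $G$ by $t$ together with finite generating sets of $A$ and $B$. Collapsing each coset $xH$ of the Cayley graph to a point gives the Bass–Serre tree, whose edges are the $t$-edges. Fix a geodesic ray $\rho$ from $1$ in the Cayley graph of $H$.

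Let $E$ be a nonempty finite subtree. Call a coset *branching* if it is a vertex of valence at least three in $E$. Define a flow $Y_E$ on the Cayley graph by adding the following contributions.

- For each $t$-edge outside $E$, let $x$ be its endpoint nearer to $E$ and $x'$ its other endpoint. Send flow $1/2$ from $x$ to $x'$, and flow $1$ along $x'\rho$.
- For each $t$-edge in $E$, and each of its endpoints $x$ lying in a non-branching coset, send flow $1/2$ along $x\rho$.

The rays in any one coset have total weight at most one, so $\|Y_E\|_\infty\le1$. Also $gY_E=Y_{gE}$ for all $g\in G$.

Let $\operatorname{div}$ denote outflow minus inflow. Each $t$-edge contributes $1/2$ to the divergence at each of its endpoints, except that edges of $E$ contribute nothing in branching cosets. Every element of $G$ meets two $t$-edges. Thus
$$\operatorname{div}Y_E=1-\chi_E,$$
where $\chi_E(x)$ is half the number of edges of $E$ at $x$ if $xH$ is branching, and is zero otherwise. The size of the support of $\chi_E$ is at most the sum of the branching valences. This is at most three times the number of leaves of $E$.

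Fix $h\in H\setminus\{1\}$ and let $V=\{xtH,\ xt^{-1}H,\ xhtH:x\in F\}$. Let $E_j$ be the convex hull of the translates of $V$ by all words of length at most $j$ in the $g_l^{\pm1}$. The number of leaves of $E_j$ is bounded in terms of $k,q,j$. We have $\chi_{E_j}=1$ on $F$, and
$$E_{j-1}\subset E_j\subset E_{j+1},\qquad E_{j-1}\subset g_l^{-1}E_j\subset E_{j+1}.$$

Assign to each edge of the Cayley graph a *state* relative to $E$. For a $t$-edge, the state records whether it is in $E$. For any other edge, it records whether its coset is outside $E$, or has valence $0$, $1$, $2$ or at least $3$ in $E$. As $E$ grows, the state changes monotonically and at most four times. The value of $Y_E$ on the edge can change only when the state changes.

Consequently, on any given edge, $Y_{g_l^{-1}E_j}$ and $Y_{E_j}$ differ for at most eight values of $j$. Put
$$Y=\frac1R\sum_{j=1}^RY_{E_j},\qquad\chi=\frac1R\sum_{j=1}^R\chi_{E_j}.$$
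Then $\|g_l^{-1}Y-Y\|_\infty\le16/R$. The lemma follows from
$$\langle\tau,1-\chi\rangle=-\langle\delta\tau,Y\rangle=-\sum_l\langle a_l,g_l^{-1}Y-Y\rangle.\qquad∎$$

**Lemma 3.3.** *Let $A$ be a finitely generated one-ended group and $h_1,\dots,h_k\in A$. Let $a_1,\dots,a_k$ be $\ell^1$ cochains on its Cayley graph that sum to zero around every closed path. If $\tau\in\ell^1(A)$ satisfies $\delta\tau=\sum_l(h_la_l-a_l)$, then $\sum_x\tau(x)=0$.*

*Proof.* Write $a_l=\delta b_l$. Given $\epsilon>0$, remove finitely many edges so that $a_l$ has norm less than $\epsilon$ on the rest. One component of the remaining graph contains all but finitely many vertices, and $b_l$ oscillates by at most $\epsilon$ there. So $b_l$ has a limit at infinity, which we normalize to be zero. It follows that $\tau=\sum_l(h_lb_l-b_l)$.

Any function $b$ tending to zero at infinity satisfies
$$\sum_{|x|\le R}|b(x)|\le2(2R+1)\|\delta b\|_1.\tag{3.1}$$
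To see this, take a geodesic ray $1=w_0,w_1,\dots$ and use $|b(x)|\le\sum_j|b(xw_j)-b(xw_{j+1})|$. If $y=xw_j$ with $|x|\le R$, then $j$ is within $R$ of $|y|$. So each vertex $y$ arises at most $2R+1$ times, which proves (3.1).

Let $\zeta_R(x)$ be $1$ for $|x|\le R$, be $0$ for $|x|\ge2R$, and be linear in $|x|$ in between. Then
$$\langle\tau,\zeta_R\rangle=\sum_l\sum_xb_l(x)\big(\zeta_R(h_lx)-\zeta_R(x)\big).$$
Let $b_l^\epsilon$ be $b_l$ truncated to $[-\epsilon,\epsilon]$. The difference $b_l-b_l^\epsilon$ is finitely supported, so it contributes nothing for large $R$. By (3.1),
$$\Big|\sum_x\tau(x)\Big|\le\limsup_{R\to\infty}\sum_l\frac{|h_l|}{R}\sum_{|x|\le3R}|b_l^\epsilon(x)|\le12\sum_l|h_l|\,\|\delta b_l^\epsilon\|_1.$$
Since $|\delta b_l^\epsilon|\le\min(|a_l|,2\epsilon)$, the right side tends to zero with $\epsilon$. ∎

*Proof of Proposition 3.1.* Suppose there are $L_i$-Lipschitz maps $f_i$ with $L_i\to\infty$ and $|\deg f_i|\ge cL_i^{n-1}$, where $c>0$. Take the data of Lemma 2.1 and divide the functions and cochains by $L_i^{n-1}$. Call the results $\tau_i,a_{l,i},g_{l,i}$. By (2.3), all the $\ell^1$ norms are bounded.

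Fix a nonprincipal ultrafilter, and take all limits along it. Let $X$ be the ultrapower of $G$, that is, the group of sequences in $G$ modulo equality for almost all $i$. It contains $G$ as the constant sequences. For $x=[x_i]\in X$ and a generator $s$ of $A$, put
$$\tau(x)=\lim\tau_i(x_i),\qquad a_l(x,s)=\lim a_{l,i}(x_i,s),\qquad g_l=[g_{l,i}].$$
Finitely many distinct elements of $X$ have distinct coordinates for almost all $i$. Hence $\tau$ and the $a_l$ are absolutely summable. They satisfy (2.2) on the edges $(x,s)$. Each $a_l$ sums to zero around every closed path of such edges, because $C_wL_i^{n-2}/L_i^{n-1}\to0$.

*Step 1: $\sum_X\tau=d$, where $d=\lim\deg f_i/L_i^{n-1}\ne0$.* Fix $R$ and a nonempty finite set $F\subset X$. Apply Lemma 3.2 to the $i$th coordinates of $F$, obtaining $\chi_i$. List $Q$ distinct points containing the support of $\chi_i$, beginning with the coordinates of $F$. These lists define distinct points $x^1,\dots,x^Q\in X$, and
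$$\lim\langle\tau_i,\chi_i\rangle=\sum_{j=1}^Qc_j\tau(x^j),$$
where $0\le c_j\le1$, and $c_j=1$ for the points of $F$. Therefore
$$\Big|d-\sum_X\tau\Big|\le\frac CR+\sum_{X\setminus F}|\tau|,$$
with $C$ independent of $R$ and $F$. The right side can be made arbitrarily small.

*Step 2: $\sum_X\tau=0$.* It suffices to prove this on each double coset $\Omega=\langle g_1,\dots,g_k\rangle x_0A$. Let $\Gamma\le X$ be generated by $x_0$, the $g_l$ and the generators of $A$.

There is a homomorphism $r\colon\Gamma\to A$ that is the identity on $A$. This is the usual consequence of linearity (compare [BMR]). Apply the retraction $G\to A$ to the $i$th coordinates of the generators of $\Gamma$. Each relation of $\Gamma$ holds for the resulting tuple of matrices for almost all $i$. By Hilbert's basis theorem, finitely many of these matrix equations imply all the others. So for some $i$ the tuple defines $r$.

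Push $\tau|_\Omega$ and $a_l|_\Omega$ forward to $A$ by summing over the fibres of $r|_\Omega$. Since $r(g_lxs)=r(g_l)r(x)s$, the results satisfy the hypotheses of Lemma 3.3 with $h_l=r(g_l)$. Thus $\sum_\Omega\tau=0$.

The two steps contradict each other. ∎

*Proof of Theorem C(2).* By Selberg's lemma, $G$ has a torsion-free subgroup of finite index. This subgroup has infinitely many ends and is not free. By the theorems of Grushko and Stallings, it has the form $A_0*B_0$, with $A_0$ one-ended and $B_0\ne1$. Both factors are residually finite, so they have proper subgroups of finite index. The construction (2.1) gives a finite-index subgroup $A*B*\mathbb Z$, with $A$ of finite index in $A_0$. Apply Proposition 3.1 to the corresponding cover of $N$. ∎

## 4. Lipschitz estimates in homotopy groups

Put $m=n-1\ge2$. A *space* will be a compact pointed length space that is pointed Lipschitz homotopy equivalent to a finite polyhedron. Between spaces, every based map is homotopic to a Lipschitz map, and homotopic Lipschitz maps are Lipschitz homotopic.

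Compact manifolds are spaces. So is the metric quotient of a finite polyhedron by a contractible subpolyhedron, because a piecewise linear homotopy extending the contraction descends to the quotient. In particular $\mathbb S=I^m/\partial I^m$ is a space.

A *sphere* in a space $K$ is a based Lipschitz map $\mathbb S\to K$. We use the usual operations on representatives. The sphere $u+v$ is concatenation in the first coordinate, and $-u$ is reflection in that coordinate. For a loop $g$, the sphere $gu$ has $u$ on a concentric cube of half the size and $g$ along the rays of the remaining collar.

Our objects depend on parameters, and implied constants are always uniform in these parameters. For $\Lambda\ge1$, write
$$u\approx_\Lambda v$$
if there is an $O(\Lambda)$-Lipschitz based homotopy $\mathbb S\times I\to K$ from $u$ to $v$. We use transitivity only for a bounded number of steps.

**Substitution principle.** A fixed identity in $\pi_m$ of a finite wedge of circles and copies of $\mathbb S$ is realized by a Lipschitz homotopy. It therefore holds up to $\approx_\Lambda$ when $O(\Lambda)$-Lipschitz loops and spheres are substituted into it.

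For long sums we use a grid. Given $r\le p^m$ spheres $u_i$, divide $I^m$ into $p^m$ equal cubes. Place the $u_i$ in distinct cubes, and send the other cubes to the base point. Call the result $\Sigma_pu_i$. Write $u[p]$ for the grid sum of $p^m$ copies of $u$. Note that $u[p][p']=u[pp']$.

**Lemma 4.1.** *Let the spheres $u_i,v_i$ and the loop $g$ be $O(\Lambda)$-Lipschitz. Up to $\approx_{p\Lambda}$, the sum $\Sigma_pu_i$ is independent of the placement and is additive under splitting the list in two. Moreover,*
$$\Sigma_p(u_i+v_i)\approx_{p\Lambda}\Sigma_pu_i+\Sigma_pv_i,\qquad \Sigma_p(-u_i)\approx_{p\Lambda}-\Sigma_pu_i,\qquad\Sigma_p(gu_i)\approx_{p\Lambda}g\,\Sigma_pu_i.$$

*Proof.* Every permutation of the grid is a product of $O(p)$ rounds, each consisting of disjoint transpositions of adjacent cubes. This follows from the routing bounds for paths and Cartesian products in [ACG]. Perform each transposition by a rescaled copy of a fixed homotopy proving commutativity of $\pi_m$. One round has Lipschitz constant $O(p\Lambda)$ in space and $O(\Lambda)$ in time. All rounds together, run in unit time, are $O(p\Lambda)$-Lipschitz. This proves independence of the placement, and with it the formula for $-u_i$.

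For the two additivity statements, shrink all summands simultaneously into cubes of the $2p$-grid, and rearrange them.

For the last formula, first fill the empty cubes with constant spheres, using $g0\approx_\Lambda0$. Then use the homotopy
$$s\longmapsto g|_{[0,s]}\,\Sigma_p\big(g|_{[s,1]}u_i\big),$$
where paths act in the same way as loops. Its ends differ from the two sides only by constant collars. ∎

Now take a tuple $g_1,\dots,g_k$ of $O(\Lambda)$-Lipschitz loops, with $k$ fixed. Write $u\sim_\Lambda v$ if there are $O(\Lambda)$-Lipschitz spheres $b_l$ with
$$u+\sum_{l=1}^k(b_l-g_lb_l)\approx_\Lambda v.\tag{4.1}$$
When the $g_l$ generate $\pi_1K$, this is a quantitative form of equality in the coinvariants of $\pi_mK$. By substitution, $\sim_\Lambda$ is symmetric, and it is transitive and additive over boundedly many steps. The next lemma controls unboundedly many steps.

**Lemma 4.2.**

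*(a) If $u_i\sim_\Lambda v_i$ for all $i$, then $\Sigma_pu_i\sim_{p\Lambda}\Sigma_pv_i$.*

*(b) If $u_{i-1}\sim_\Lambda u_i$ for $1\le i\le r$, then $u_0\sim_{r^{1/m}\Lambda}u_r$.*

*(c) Suppose the loops $g_l$ are fixed and $u$ is $O(\Lambda)$-Lipschitz. Let $w$ be a word of length $r=O(\Lambda)$ in the $g_l^{\pm1}$, with $r\ge1$ and equal time given to each letter. Then $wu\sim_{r^{1/m}\Lambda}u$.*

*Proof.* (a) Run the homotopies (4.1) simultaneously in the cubes of the grid. Then apply Lemma 4.1 a bounded number of times. The new auxiliary spheres are $\Sigma_pb_{i,l}$.

(b) Take $p=\lceil r^{1/m}\rceil$, and let $U$ be the grid sum of $u_1,\dots,u_{r-1}$. By (a) and Lemma 4.1, $u_0+U\sim_{p\Lambda}u_r+U$. Add $-U$ to both sides.

(c) Let $w_i$ be the suffix of $w$ of length $i$. For the appropriate letter, $w_{i+1}u\approx_\Lambda g_l^{\pm1}(w_iu)\sim_\Lambda w_iu$. Apply (b). ∎

Let $N_0$ be $N$ with an open ball removed. A *model* of $N$ is a space $K$ with a sphere $u$, such that some homotopy equivalence $N_0\to K$ carries the oriented boundary to the free homotopy class of $u$. For example, if $N$ has a cell structure with one top cell, its $m$-skeleton and the attaching map form a model.

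Reversing the orientation replaces $u$ by $-u$. A connected sum has the model $(K\vee K',u+u')$. The manifold $S^m\times S^1$ has the model $(S^1\vee\mathbb S,\ e-te)$, where $t$ and $e$ are the two inclusions.

**Lemma 4.3.** *Fix models $(K',u')$ of $M$ and $(K,u)$ of $N$. Suppose $F\colon K'\to K$ is based and $O(\Lambda)$-Lipschitz, that $F\circ u'\approx_\Lambda u[p]$, and that $p\le\Lambda$. Then there is an $O(\Lambda)$-Lipschitz map $M\to N$ of degree $p^m$.*

*Proof.* Put the base points on the boundaries. Fix based Lipschitz maps $e\colon\mathbb S\to\partial N_0$ and $e'\colon\mathbb S\to\partial M_0$ of degree one. By homotopy extension, there are based Lipschitz equivalences $\kappa\colon M_0\to K'$ and $\iota\colon K\to N_0$ with $\kappa e'\simeq u'$ and $\iota u\simeq e$ as based maps.

The map $f=\iota F\kappa$ satisfies $fe'\approx_\Lambda e[p]$. Precompose with a homotopy inverse of $e'$. This shows that $f|_{\partial M_0}$ is $O(\Lambda)$-Lipschitz homotopic, within $N_0$, to a map $\partial M_0\to\partial N_0$ of degree $p^m$. Extend $f$ over the missing ball, using this homotopy on a collar and the cone on the final map inside it. Only the cone meets the interior of the ball removed from $N$, so the degree is $p^m$. ∎

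## 5. Self-maps: proof of Theorem C(3)

By (2.3), and by composition with a fixed map of nonzero degree, it suffices to prove $P_{N,N}(L)\gtrsim L^m$.

Triangulate $N$, and merge its $n$-simplices into one cell along a maximal tree of the dual graph. This gives a model $(K,u)$. With suitable lifts and orientations of the $m$-simplices $c_l$ of $K$, the boundary of the lifted top cell is $\sum_l(c_l-g_lc_l)$. The face pairings $g_l$ generate $G$, and we use them to define $\sim$.

Pinch a sphere $e_l$ off each $c_l$ and move it to the base point. This gives a map $\psi\colon K\to K\vee\bigvee_l\mathbb S$, which we take to be Lipschitz. It satisfies
$$\psi\circ u\simeq u+\sum_l(e_l-g_le_l).\tag{5.1}$$
Indeed, $\pi_m$ of the wedge is $\pi_mK\oplus\bigoplus_l\mathbb ZG\,e_l$. The first component of $\psi\circ u$ is $u$, and the second is given by the cellular boundary.

By hypothesis and the rational Hurewicz theorem, $H_i(\tilde K;\mathbb Q)=0$ for $0<i<m$, and $\pi_mK\otimes\mathbb Q=H_m(\tilde K;\mathbb Q)$. The spectral sequence of the covering gives an exact sequence
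$$H_{m+1}(G;\mathbb Q)\to(\pi_mK\otimes\mathbb Q)_G\to H_m(K;\mathbb Q).$$
The first group is zero because $G$ is virtually free. The image of $u$ in the last group is zero because $\partial N_0$ bounds. So, for some integer $q\ge1$, the class $qu$ vanishes in $(\pi_mK)_G$. Since the $g_l$ generate $G$, this means that $qu\sim_10$.

Let $p\equiv1\pmod q$, and write $p^m=1+rq$. Lemmas 4.1 and 4.2(a) give
$$u[p]\approx_pu+\Sigma_p(\underbrace{qu,\dots,qu}_{r})\sim_pu.$$
Thus $u+\sum_l(b_l-g_lb_l)\approx_pu[p]$ for some $O(p)$-Lipschitz spheres $b_l$. By (5.1), the map $F=(\mathrm{id}\vee\bigvee_lb_l)\circ\psi$ satisfies $F\circ u\approx_pu[p]$. Lemma 4.3 gives an $O(p)$-Lipschitz self-map of $N$ of degree $p^m$. ∎

## 6. Aspherical summands

From now on $n=3$ and $m=2$.

**Proposition 6.1.** *Each manifold in the table has a model $(K,u)$ and a fixed tuple of loops with the following property. For every $p=64^J$ with $J\ge1$, there is a based $O(\Lambda)$-Lipschitz map $\Phi\colon K\to K$ with $\Phi\circ u\sim_\Lambda u[p]$.*

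| Manifold | $\Lambda$ |
|---|---|
| $S^2\times S^1$ | $p$ |
| $T^3$ | $p\sqrt{\log p}$ |
| circle bundle over $T^2$ of Euler number $\pm1$ | $p\sqrt{\log p}$ |
| torus bundle with Anosov monodromy | $p\log p$ |
| $\Sigma\times S^1$, with $\Sigma$ hyperbolic | $p^2$ |

*For $T^3$ and any fixed $\nu$, one can take $\Lambda=p\sqrt{\log^{(\nu)}p}$ for large $p$, using a fixed number of $O(\Lambda)$-Lipschitz loops that depend on $p$.*

The statement is unaffected by replacing $u$ with $-u$, so orientations do not matter. For $S^2\times S^1$ we have $u=e-te\sim_10$. Hence $u\sim_pu[p]$, and we take $\Phi=\mathrm{id}$.

The next three cases use a common lemma. If $(K,u)$ is a model of an aspherical 3-manifold, then $\pi_2K$ is the free $\mathbb Z[\pi_1K]$-module on $u$. This is because the universal cover of the punctured manifold is a contractible manifold with an orbit of balls removed.

**Lemma 6.2.** *Let $(K,u)$ be a model of an aspherical 3-manifold, with fixed loops generating $\pi_1K$. Let $\lambda\ge2$ be an integer. Let $\phi\colon K\to K$ be a based map with $\operatorname{Lip}\phi^j=O(\lambda^j)$, which acts on $H_3(\pi_1K)=\mathbb Z$ as multiplication by $\lambda^2$. Put $u_j=\phi^j\circ u$. Suppose $\mu_j\ge1$ is nondecreasing and, for every fixed word $w$,*
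$$(\phi^jw)\,u_j\sim_{\lambda^j\mu_j}u_j.\tag{6.1}$$
*Then for $i\ge1$,*
$$u_i\sim_{\lambda^i\mu_i\sqrt i}u[\lambda^i].$$

*Proof.* There is a fixed Lipschitz homotopy from $\phi\circ u$ to a finite sum $\sum_a\epsilon_aw_au$, where the $w_a$ are words and $\epsilon_a=\pm1$. The map $\phi$ extends to the aspherical complex $K\cup_ue^3$ with degree $\sum_a\epsilon_a$. So this sum equals $\lambda^2$. Compose the homotopy with $\phi^j$ and use (6.1):
$$u_{j+1}\approx_{\lambda^j}\sum_a\epsilon_a(\phi^jw_a)u_j\sim_{\lambda^j\mu_j}u_j[\lambda].$$
For $0\le j<i$, Lemma 4.2(a) now gives
$$u_{j+1}[\lambda^{i-j-1}]\sim_{\lambda^i\mu_i}u_j[\lambda^{i-j}].$$
Combine these $i$ relations by Lemma 4.2(b). ∎

In each application we take $\Phi=\phi^i$, where $\lambda^i=p$.

### 6.1. The torus

Let $K$ be the standard 2-skeleton of $T^3$, with its three coordinate loops. Let $\phi$ be multiplication by $4$, so that $\lambda=8$. The sphere $u_j$ is $O(4^j)$-Lipschitz, and $\phi^jw$ is a word of length $O(4^j)$. Lemma 4.2(c) gives (6.1) with $\mu_j=1$. Therefore
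$$u_i\sim_{8^i\sqrt i}u[8^i].\tag{6.2}$$

To obtain the refinement, compose the relation (6.2) for $i-j$ with the $4^j$-Lipschitz map $\phi^j$. Relative to the images of the coordinate loops under $\phi^j$, we get
$$u_i\sim_{8^i2^{-j}\sqrt i}u_j[8^{i-j}]\qquad(0\le j<i).\tag{6.3}$$
Let $p=8^{i_0}$ be large. Put $i_{s+1}=\lceil\log_4i_s\rceil$ for $0\le s<\nu$, and $i_{\nu+1}=0$. By (6.3) and Lemma 4.2(a), the spheres $u_{i_s}[8^{i_0-i_s}]$ and $u_{i_{s+1}}[8^{i_0-i_{s+1}}]$ are related by $\sim_p$ when $s<\nu$, and by $\sim_{p\sqrt{i_\nu}}$ when $s=\nu$.

Combine these $\nu+1$ relations, using all $3(\nu+1)$ loops. The loops are $O(p)$-Lipschitz, and $i_\nu=O(\log^{(\nu)}p)$. This proves the refinement.

### 6.2. Anosov torus bundles

Write the bundle as $T^2\times I/(\xi,1)\sim(\Psi\xi,0)$. Let $x,y$ be the coordinate circles of $T^2$, and let $t$ be the loop $0\times I$. Let $K$ be the image of $(T^2\times0)\cup((x\cup y)\times I)$. Its complement is an open 3-cell. Multiplication by $2$ on the fibres restricts to a map $\phi\colon K\to K$ with $\lambda=2$.

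For $v\in\mathbb Z^2$, let $[v]$ be the straight loop in $T^2\times0$.

*Claim. If $|v|\ge2$, then $[v]$ is $O(|v|)$-Lipschitz homotopic in $K$ to a word of length $O(\log|v|)$ in $x,y,t$.*

For any $v$, there is an $O(|v|+1)$-Lipschitz homotopy from $[v]$ to $t[\Psi v]t^{-1}$. To construct it, deform $[v]$ linearly into $x\cup y$, slide it across $(x\cup y)\times I$, and straighten it.

Decompose $v=\xi^-+\xi^+$ along the contracting and expanding eigenlines of $\Psi$. Let $v_i$ be a lattice point nearest to $\Psi^i\xi^-$. Then $v_i=0$ after $O(\log|v|)$ steps, and $\sum_i|v_i|=O(|v|)$. The vectors $\Psi v_i-v_{i+1}$ are bounded. So $[v_i]$ can be replaced by $t\,c_i\,[v_{i+1}]\,t^{-1}$, where $c_i$ is a word of bounded length.

After $i$ replacements, $[v_0]$ has become $[v_i]$ between two words of length $O(i)$. The next replacement, including reparametrization, is an $O(|v_i|+i+1)$-Lipschitz homotopy. These bounds sum to $O(|v|)$. Allot time to the steps in proportion to their bounds. This gives an $O(|v|)$-Lipschitz homotopy from $[v_0]$ to a word of length $O(\log|v|)$. Treat $\xi^+$ in the same way, using $\Psi^{-1}$. The two initial lattice points sum to $v$ up to a bounded vector, so the claim follows.

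Since $\phi^jt=t$, the loop $\phi^jw$ is $O(2^j)$-Lipschitz homotopic to a word of length $O(j+1)$. Lemma 4.2(c) gives (6.1) with $\mu_j=\sqrt{j+1}$. Lemma 6.2 then gives $\Lambda=p\log p$.

### 6.3. The Heisenberg manifold

Here we will have $\lambda=4$, and the direct bound $\operatorname{Lip}u_j=O(4^j)$ leaves no room for the loss in Lemma 4.2(c). We first deform $u_j$ to a sphere with a smaller Lipschitz constant.

**The complex.** Let $\Theta$ be a wedge of two circles $x,y$ of length one. Let $W=\Theta\times\mathbb R/\mathbb Z$, and let $z$ be the circle $*\times\mathbb R/\mathbb Z$. For a loop $w$ in $\Theta$, write $w_h$ for its copy at height $h$, and identify $w$ with $w_0$. A bar denotes reversal of a path.

Attach a rectangle $c=[0,2]\times[0,1]$ to $W$, and write $c_h$ for its horizontal segment at height $h$. The attachment is given by $c_0=yx$ and $c_1=xy$, with $c_h$ running from $(*,0)$ to $(*,h)$. Give the resulting complex $K$ the quotient metric. It is a space in our sense: instead of collapsing the left side of $c$ directly, one can glue a disc along it and then collapse that disc.

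The rectangle imposes the relation $xy=yxz$. Thus $K$ is the standard 2-skeleton of the circle bundle of Euler number $\pm1$, and $x,y$ generate $\pi_1K$. In the boundary of a suitable lift of the 3-cell, the coefficient of $c$ is $\pm(1-z)$.

**The map.** On $W$, let $\phi$ double both circles of $\Theta$ and multiply the height by $4$. Stretch the rectangle $c$ by $2$ horizontally and by $4$ vertically. Map the four resulting strips, in order, by the following families of paths, where $0\le h\le1$:
$$y\,c_h\,x_h,\qquad c_h\,(yx)_h,\qquad xy\,c_h,\qquad x\,c_h\,y_h.$$
These pass through the words $yyxx,\ yxyx,\ xyyx,\ xyxy,\ xxyy$, and agree with $\phi|_W$ along the boundary of $c$.

The map $\phi$ is 4-Lipschitz. It sends $x,y,z$ to $x^2,y^2,z^4$, so it has degree $16$ on $H_3(\pi_1K)$, and $\lambda=4$. Call a path *horizontal* if it runs along segments $x_h,y_h,c_h$. Then $\phi$ takes horizontal paths to horizontal paths and doubles their speed.

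**The sphere.** Put $\sigma=xy\bar x\bar y$, which represents $z$, and put $e_h=c_h\overline{(yx)_h}$. Consider the horizontal based loops
$$e_h\,\sigma_h\,\bar e_h\,\bar\sigma,\qquad0\le h\le1.$$
For $h=0$ and $h=1$ these are null-homotopic in $\Theta$. Capping off the family in $\Theta$ gives a sphere $u$. We take its first coordinate to run along the loops.

The lift of $u$ has coefficient $\pm(1-z)$ on $c$. The attaching map of the 3-cell freely generates $\pi_2K$, and the central element $1-z$ is not a zero divisor in the group ring. So $u$ is the attaching map, up to sign and the action of $\pi_1$. Hence $(K,u)$ is a model, for one of the two orientations.

**Reducing the Lipschitz constant.** Put $\ell=2^j$. The sphere $u_j$ is $O(\ell)$-Lipschitz in its first variable and $O(\ell^2)$-Lipschitz in its second. We wind it into a spiral.

Extend $u_j$ by the base point to $[0,1]\times\mathbb R$. Identify $I^2$ with $[-3,3]^2$, and use polar coordinates $(r,\vartheta)$ with $\vartheta\in\mathbb R/\mathbb Z$. For $0\le s\le1$ define
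$$V_s(r,\vartheta)=u_j\Big(\xi,\ r-1-\frac{s\,\xi}{\sqrt\ell}\Big),\qquad \xi=\text{the fractional part of }s\sqrt\ell\,r-\vartheta.$$
This is continuous, since $u_j$ is constant where $\xi\in\{0,1\}$. It is also constant outside $1\le r\le3$.

On that annulus, the derivatives of the first argument in space and in $s$ are $O(\sqrt\ell)$, and those of the second are $O(1)$. So the homotopy is $O(\ell^2)$-Lipschitz. The sphere $V_0$ is $u_j$ precomposed with a fixed Lipschitz map of degree one. Thus $u_j\approx_{\ell^2}V_1$.

At $s=1$, the spatial differential of the second argument is $d\vartheta/\sqrt\ell$. Therefore
$$\operatorname{Lip}V_1=O\big(\ell\cdot\ell^{1/2}+\ell^2\cdot\ell^{-1/2}\big)=O(\ell^{3/2}).$$
For a fixed word $w$ in $x,y$, the word $\phi^jw$ has length $O(\ell)$. Lemma 4.2(c) gives
$$(\phi^jw)u_j\approx_{\ell^2}(\phi^jw)V_1\sim_{\ell^2}V_1\approx_{\ell^2}u_j.$$
This is (6.1) with $\mu_j=1$, and Lemma 6.2 gives $\Lambda=p\sqrt{\log p}$.

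### 6.4. Products

Present $\Sigma$ as a polygon with all vertices identified, and let $K=(\Sigma\times0)\cup(\Sigma^{(1)}\times S^1)$. Put $d=p^2$, and let $\Phi$ be multiplication by $d$ on $S^1$.

Parametrize the boundary of the polygon by $s\in\mathbb R/\mathbb Z$, starting at a vertex. Let $\gamma_s$ be the chord from that vertex to the point $s$. Let $z_s$ be the fibre through its endpoint, and put
$$\beta(s)=\gamma_sz_s\bar\gamma_s,\qquad z=\beta(0).$$
The families of loops below begin and end with null-homotopic loops in the fibre through the base point. We turn them into spheres, with $s$ as first coordinate, by capping with straight-line contractions in the universal cover of that fibre. The family $\beta(s)\bar z$ sweeps out the boundary of the 3-cell, and we take it as $u$.

For integers $c_0,\dots,c_d$ of size $O(d)$, let $\langle c_0,\dots,c_d\rangle$ be the $O(d)$-Lipschitz sphere given by
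$$s\longmapsto\beta(c_0s)\,\beta(c_1s)\cdots\beta(c_ds)\,\bar z^{\,d+1}.$$
In $\mathbb R^{d+1}$ with the supremum norm, the segment from $0$ to $c+c'$ is $O(d)$-Lipschitz homotopic to the broken segment through $c$. Hence $\langle c+c'\rangle\approx_d\langle c\rangle+\langle c'\rangle$. Cancelling backtracks and reparametrizing gives
$$\langle1,\dots,1,0\rangle\approx_d\Phi\circ u,\qquad\langle0,c_0,\dots,c_{d-1}\rangle\approx_dz\langle c_0,\dots,c_{d-1},0\rangle.$$

In the same way, $\langle d,0,\dots,0\rangle$ is $\approx_d$ to $d$ copies of $u$ in parallel strips. Shrink these copies, and those in $u[p]$, into squares of the $d\times d$ grid. Lemma 4.1 then gives $\langle d,0,\dots,0\rangle\approx_du[p]$.

Take $b=\langle d-1,d-2,\dots,1,0,0\rangle$. Then
$$\Phi\circ u+b-zb\approx_d\langle d,0,\dots,0\rangle\approx_du[p].$$
This completes the proof of Proposition 6.1. ∎

## 7. Proofs of Theorem A and Corollary B

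*Proof of Theorem A.* In case (1), geometrization shows that $\pi_1N$ is a free product of at least two nontrivial groups, each finite or infinite cyclic. It is not $\mathbb Z/2*\mathbb Z/2$, because $\mathbb{RP}^3\#\mathbb{RP}^3$ is geometric. So it is virtually free with infinitely many ends, and Theorem C(3) applies.

In cases (2) and (3), all prime factors are geometric, so there are at least two of them. Each has a finite cover of degree at least two that is either $S^3$ or a manifold in Proposition 6.1. For Nil, this holds because every lattice contains a copy of the integer Heisenberg group with finite index. By (2.1), $N$ has a finite cover $N'$ that is a connected sum of manifolds from Proposition 6.1, including at least one $S^2\times S^1$.

*Upper bounds.* In case (2), $\pi_1N'=A*B*\mathbb Z$, where $A$ is the fundamental group of a torus bundle. This group is one-ended and linear, so Proposition 3.1 gives $o(L^2)$. In case (3), use Lemma 2.2.

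*Lower bounds.* Let $(K,u)$ be the model of $N'$ formed from the models of its summands. Let $\Phi$ be the wedge of the maps in Proposition 6.1, and let $\Lambda$ be the largest of the corresponding bounds. Adding the relations and using Lemma 4.1, we obtain
$$\Phi\circ u+\sum_{l=1}^k(b_l-g_lb_l)\approx_\Lambda u[p].$$
Here $k$ is independent of $p$, and all the $g_l$ and $b_l$ are $O(\Lambda)$-Lipschitz.

Let $M$ be the connected sum of $N'$ with $k$ copies of $S^2\times S^1$. It has the model
$$K'=K\vee\bigvee_{l=1}^k(S^1\vee\mathbb S),\qquad u'=u+\sum_l(e_l-t_le_l).$$
Define $F\colon K'\to K$ to be $\Phi$ on $K$, $g_l$ on $t_l$, and $b_l$ on $e_l$. Then $F\circ u'\approx_\Lambda u[p]$. By Lemma 4.3 there is an $O(\Lambda)$-Lipschitz map $M\to N'$ of degree $p^2$. Compose it with the covering $N'\to N$.

Successive values of $\Lambda$ have bounded ratio, so we obtain a bound for every large $L$. The values
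$$\Lambda=p\log p,\qquad p\sqrt{\log p},\qquad p\sqrt{\log^{(\nu)}p},\qquad p^2$$
give, respectively,
$$P_{M,N}(L)\gtrsim \frac{L^2}{(\log L)^2},\qquad\frac{L^2}{\log L},\qquad\frac{L^2}{\log^{(\nu)}L},\qquad L.\qquad∎$$

*Proof of Corollary B.* For non-geometric $N$, combine Theorem A and [DSW] with the values from [DLWWW].

For geometric $N$, we must show that $\alpha(M,N)$ never exceeds the listed value of $\alpha(N)$. The bound $3$ is trivial, the bound $1$ is Lemma 2.2, and the bound $0$ is in [DSW].

For Nil and Sol we use the isoperimetric argument. If $\pi_1N$ has growth at least of order $R^d$, with $d\ge3$, then compactly supported functions of bounded variation on $\tilde N$ satisfy $\|\theta\|_{d/(d-1)}\le C\|\nabla\theta\|_1$ (see [CS]). Apply this to the local degree $\theta$ of $\tilde f$ on the chain $D$ from Lemma 2.1. This function is integer-valued and has total variation $O(L^2)$. Hence
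$$|\deg f|\operatorname{vol}N\le\int|\theta|\le\int|\theta|^{d/(d-1)}=O\big(L^{2d/(d-1)}\big).$$
For Nil, $d=4$ gives the exponent $8/3$. For Sol, $d$ can be arbitrarily large, which gives the exponent $2$. ∎
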